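# Factorization twistings on the affine Grassmannian without tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that, over a proper curve, the quantum parameters $\mathrm{Par}_G$ of the geometric Langlands program classify *tame* factorization twistings on the affine Grassmannian. He left open whether they classify all factorization twistings. We classify all factorization twistings, for every reductive group and every smooth connected curve. They form the product of $\mathrm{Par}_G$ with an explicit space of polar parts along the diagonal. This space vanishes exactly when $G$ is semisimple or the curve is proper of genus at least 2. The tame classification follows as a corollary.

## 1. Introduction

Let $k$ be algebraically closed of characteristic 0, and let $X$ be a smooth connected curve over $k$. Let $G$ be a connected reductive group with maximal torus $T$, cocharacter lattice $\Lambda$ and Weyl group $W$. Put $\mathfrak t=\Lambda\otimes k$. We identify the center $\mathfrak z$ of $\mathrm{Lie}\,G$ with the Lie algebra of $G^{ab}=G/G_{der}$, which is the quotient of $\mathfrak t$ by the span of the coroots.

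Let $\mathcal E_G$ be the groupoid of extensions of $\mathfrak z\otimes\mathcal O_X$ by $\omega_X$, or equivalently of $\mathfrak z^*\otimes\omega_X$-torsors. The groupoid of quantum parameters is
$$\mathrm{Par}_G=\mathrm{Sym}^2(\mathfrak t^*)^W\times\mathcal E_G .$$
Write $Y_G=\mathrm{Gr}_{G,\mathrm{Ran}}$ for the Beilinson–Drinfeld Grassmannian.

### Previous results

Zhao conjectured that $\mathrm{Par}_G$ classifies the factorization twistings on $Y_G$ that satisfy some regularity condition ([Z1, §2.1]; see also [Z3]). To my knowledge, the best results on this problem are the following two theorems of [Z2].

* **Theorem A.** If $X$ is proper, factorization *tame* twistings on $Y_G$ are classified by $\mathrm{Par}_G$. Tameness is an additional structure on a twisting.
* **Theorem B.** If $G$ is semisimple and simply connected, ordinary factorization twistings are classified by $\mathrm{Sym}^2(\mathfrak t^*)^W$.

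For all other groups, the introduction of [Z2] leaves open whether $\mathrm{Par}_G$ classifies ordinary factorization twistings, and suspects that in general it does not. The analogous problems are treated for line bundles in [BD, §3.10] and [TZ], and for topological and étale gerbes in [R], [GL] and [Z2].

### New results

Let $\Delta\subset X^2$ be the diagonal and let $\sigma$ exchange the two factors. Put
$$\mathrm{Pol}=H^0\big(X^2,\mathcal O(\infty\Delta)/\mathcal O\big),$$
$$\mathrm{Irr}_G=\{\,b:\mathfrak z\times\mathfrak z\to\mathrm{Pol}\ \text{ bilinear}\ :\ b(\mu,\lambda)=\sigma^*b(\lambda,\mu)\,\}.$$

**Theorem 1.** *For every $X$ and $G$ there is a canonical equivalence of $k$-linear Picard groupoids*
$$(\kappa,E,b):\ \mathrm{Tw}^{\mathrm{fact}}(Y_G)\ \xrightarrow{\ \sim\ }\ \mathrm{Par}_G\times\mathrm{Irr}_G .$$

So on every curve, proper or not, $\mathrm{Par}_G$ is the full subgroupoid defined by the regularity condition $b=0$.

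**Theorem 2.**

(a) *The filtration of $\mathrm{Irr}_G$ by pole order $n\ge1$ has graded pieces*
$$\mathrm{gr}_n\mathrm{Irr}_G=H^0(X,\omega_X^{-n})\otimes\begin{cases}\mathrm{Sym}^2\mathfrak z^*&n\text{ even},\\ \bigwedge^2\mathfrak z^*&n\text{ odd}.\end{cases}$$
*Hence $\mathrm{Par}_G$ classifies all factorization twistings if and only if $G$ is semisimple or $X$ is proper of genus $\ge2$. In all other cases $\mathrm{Irr}_G$ is infinite-dimensional.*

(b) *If $X$ is proper, the forgetful functor from factorization tame twistings to factorization twistings is fully faithful, with essential image $\{b=0\}$.*

These statements contain Theorems A and B. Part (b) also shows that on a proper curve, tameness of a factorization twisting is a property. In genus $\geq 2$ it is automatic.

**Example.** Take $G=\mathbb G_m$ and $X=\mathbb P^1$. Give the trivial twisting the factorization isomorphism whose value on disjoint divisors $\sum m_ix_i$ and $\sum n_jy_j$ is
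$$d\sum_{i,j} \frac{m_in_j}{(x_i-y_j)^2}.$$
It has $b\ne0$. On an elliptic curve one can use $\wp(x_i-y_j)$ in place of $(x_i-y_j)^{-2}$.

### Method

We treat tori, then groups with simply connected derived subgroup, then all groups. This order, and the device of colliding $\lambda$ with $-\lambda$, come from [TZ]. The use of colored divisors follows [BD, §3.10]. A key input is Tao's theorem on line bundles over the Ran space [T].

We do not use the classification theorems of [Z2]. They rest on an axiom (B) about étale stalks, which de Rham cohomology does not satisfy as stated: the class of $dt/t$ is nonzero on every étale neighborhood of $1\in\mathbb G_m$. Lemma 2 below takes the place of that axiom.

## 2. Twistings

Test schemes are separated and of finite type over $k$. A *space* is a presheaf of sets on them. Cohomology and twistings are extended from schemes to spaces by taking limits. Put
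$$F(Y)=\mathrm{Fib}\big(R\Gamma_{dR}(Y)\to R\Gamma(Y,\mathcal O)\big).$$
This complex lies in degrees $\geq1$. Twistings [GR, §6] form the $k$-linear Picard groupoid $\mathrm{Tw}(Y)$ attached to $\tau^{\le0}(F(Y)[2])$, which we write additively. Its group of isomorphism classes is $H^2F(Y)$. The automorphism group of any object is $Z^1(Y):=H^1F(Y)$.

We use the following standard facts.

**(T1)** $\mathrm{Tw}$ is an fppf stack, because both cohomology theories satisfy fppf descent. An element of $Z^1(S)$ is an additive cocycle on the formal neighborhood of the diagonal of $S\times S$ [GR, Prop. 3.4.3]. So it vanishes if it vanishes on every Artinian local subscheme of $S$.

**(T2)** For smooth $V$ we have $F(V)=R\Gamma(V,\Omega^{\ge1})$. A twisting is an $\Omega^1$-torsor with a curvature map to closed 2-forms, and a trivialization is a section of curvature zero. The group $Z^1(V)$ consists of the closed 1-forms. In particular:

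* isomorphisms of twistings extend uniquely across closed subsets of codimension $\ge2$;
* equality of isomorphisms can be tested after pullback along a dominant map of smooth varieties;
* $\mathrm{Tw}(X)$ is the groupoid of $\omega_X$-torsors.

**(T3)** A function $f$ gives an element $df\in Z^1$. A line bundle $\mathcal L$ gives a twisting $[\mathcal L]$. Every twisting has a class in $H^2_{dR}$, and the class of $[\mathcal L]$ is $c_1(\mathcal L)$.

**(T4)** Twistings on $X^2$ trivialized off $\Delta$ have no automorphisms, and are classified by
$$H^2_\Delta(X^2,\Omega^{\ge1})=k\oplus\mathrm{Pol}.$$
Indeed, de Rham cohomology with supports in $\Delta$ is zero in degrees $\le1$ and is $k$ in degree 2, while $H^0_\Delta(\mathcal O)=0$ and $H^1_\Delta(\mathcal O)=\mathrm{Pol}$. The summand $k$ is spanned by $[\mathcal O(\Delta)]$ with its canonical trivialization. The polar part of a function $K$ corresponds locally to the trivial twisting with trivialization $dK$. We write $\mathcal D_\beta$ for the object with class $\beta$.

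Let $\mathrm{Ran}_U(S)$ be the set of nonempty finite subsets of $U(S)$, and put $\mathrm{Ran}=\mathrm{Ran}_X$. The space $\mathrm{Ran}_U$ is the colimit of the powers $U^I$ along diagonal maps.

**Lemma 1.** *For a scheme $S$ and a nonempty open $U\subset X$, pullback $\mathrm{Tw}(S)\to\mathrm{Tw}(S\times\mathrm{Ran}_U)$ is an equivalence.*

*Proof.* Tao proves that every line bundle and every function on $S\times\mathrm{Ran}_U$ comes from $S$ [T, §1.2]. Applying this to $S$ and to $S[\varepsilon]$ shows that pullback is bijective on $H^0(\mathcal O)$ and $H^1(\mathcal O)$. It is also bijective on de Rham cohomology, because $R\Gamma_{dR}(\mathrm{Ran}_U)=k$ [BD, Prop. 4.3.3]. A point of $U$ splits $F(S)$ off $F(S\times\mathrm{Ran}_U)$. By the above, the complement lies in degrees $\geq3$. ∎

**Lemma 2.** *Let $f:V\to S$ be projective and flat. Suppose each fiber over a $k$-point has $R\Gamma(\mathcal O)=k$ and $H^1_{dR}=0$. Then $f^*:\mathrm{Tw}(S)\to\mathrm{Tw}(V)$ is fully faithful. Its essential image consists of the twistings whose de Rham class vanishes on all these fibers.*

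*Proof.* We have $Rf_*\mathcal O=\mathcal O$. So the cone of $F(S)\to F(V)$ is the cone $N$ of $R\Gamma_{dR}(S)\to R\Gamma_{dR}(V)$. It suffices to show that $H^{\le1}(N)=0$, and that a class in $H^2_{dR}(V)$ vanishing on the fibers maps to zero in $H^2(N)$.

For $k=\mathbb C$, proper base change gives $N=R\Gamma(S^{an},\tau^{\ge2}Rf_*\mathbb C)$. Thus $H^{\le 1}(N)=0$, and $H^2(N)=\Gamma(R^2f_*\mathbb C)$ embeds in $\prod_sH^2(V_s)$.

In general, descend $f$ and the class to a countable algebraically closed subfield $k_0$, and embed $k_0$ in $\mathbb C$. Consider the points of $S(\mathbb C)$ at which either $H^1$ of the fiber or the restricted class is nonzero. This set is constructible, is stable under $\mathrm{Aut}(\mathbb C/k_0)$, and has no $k_0$-point. It is therefore empty, and the complex case applies. ∎

## 3. Forgetting marked points

An $S$-point of $Y_G$ is a triple $y=(A,P,\alpha)$. Here $A\in\mathrm{Ran}(S)$, $P$ is a $G$-bundle on $S\times X$, and $\alpha$ trivializes $P$ off the divisor $\Gamma_A$, the sum of the graphs of the elements of $A$.

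Let $Y_G^{(n)}\subset Y_G^n$ be the locus where the $n$ divisors are pairwise disjoint. Gluing defines $m:Y_G^{(2)}\to Y_G$. A *factorization twisting* is a twisting $\mathcal T$ on $Y_G$ with a commutative and associative isomorphism
$$c:m^*\mathcal T\xrightarrow{\sim}\mathrm{pr}_1^*\mathcal T+\mathrm{pr}_2^*\mathcal T .$$

For $A'\in\mathrm{Ran}(S)$ put $y\cup A'=(A\cup A',P,\alpha)$. Write $y\sim y'$ if $y\cup A'=y'\cup A'$ for some $A'$. Let $\overline Y_G$ be the fppf sheafification of $Y_G/\!\sim$.

**Lemma 3.**

(a) *Pullback $\mathrm{Tw}(\overline Y_G)\to\mathrm{Tw}(Y_G)$ is an equivalence.*

(b) *Let $a\in Z^1(Y_G^{(2)})$, and let $(y_1,y_2)\in Y_G^{(2)}(S)$ with $S$ Artinian local. Then $a(y_1,y_2)$ is unchanged when marked points are added to $y_1$ and $y_2$, provided they remain disjoint.*

*Proof.* (a) Let $\mathcal T\in\mathrm{Tw}(Y_G)$ and $y\in Y_G(S)$. Apply Lemma 1 to the pullback of $\mathcal T$ along
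$$f_y:S\times\mathrm{Ran}\to Y_G,\qquad A'\mapsto y\cup A'.$$
This identifies all the twistings $\mathcal T(y\cup A')$ with one another, and so with $\mathcal T(y\cup A)=\mathcal T(y)$.

These identifications are natural in $S$ and $\mathcal T$. They are transitive, because $f_{y\cup A'}$ is $f_y$ composed with an endomorphism of $S\times\mathrm{Ran}$ over $S$. So they descend $\mathcal T$ functorially to $Y_G/\!\sim$. If $\mathcal T$ is pulled back from $Y_G/\!\sim$, they agree with its given descent datum, since $S\times\mathrm{Ran}\to Y_G/\!\sim$ factors through $S$. Now use (T1).

(b) Let $U$ be the complement of the closed points underlying the marked points of $y_2$. Then $A'\mapsto a(y_1\cup A',y_2)$ lies in $Z^1(S\times\mathrm{Ran}_U)=Z^1(S)$. The same argument applies to the second variable. ∎

An $S$-point of $Y_T$ is a set $A$ together with a $\Lambda$-valued relative Cartier divisor $D$ supported on $\Gamma_A$. After choosing a basis of $\Lambda$, we can write $D=D^+-D^-$. Here the coordinates of $D^\pm$ are effective, supported on $\Gamma_A$, and finite flat of positive degree over $S$. (Take a large multiple of $\Gamma_A$ for each coordinate of $D^-$.) After a finite faithfully flat base change, such divisors are sums of graphs.

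A tuple $\underline\lambda\in\Lambda^I$ gives a map
$$i_{\underline\lambda}:X^I\to Y_T,\qquad (x_i)\mapsto\Big(\{x_i\},\sum\lambda_ix_i\Big).$$
Put $\mathcal T^{\underline\lambda}=i_{\underline\lambda}^*\mathcal T$. For a surjection $\varphi:I\to J$, the restriction of $i_{\underline\lambda}$ along the diagonal $X^J\to X^I$ is $i_{\varphi_*\underline\lambda}$, where $\varphi_*$ sums over the fibers of $\varphi$.

**Lemma 4.**

(a) *Let $\mathcal T\in\mathrm{Tw}(Y_T)$. A family of trivializations $s^{\underline\lambda}$ of the $\mathcal T^{\underline\lambda}$, compatible with all surjections, comes from a unique trivialization of $\mathcal T$.*

(b) *An element of $Z^1(Y_T^{(2)})$ is zero if its pullback along every $i_{\underline\lambda}\times i_{\underline\mu}$, restricted to the disjoint locus, is zero.*

*Proof.* (a) If $T$ is trivial, this is the colimit description of $\mathrm{Ran}$. Otherwise choose a basis $e_1,\dots,e_r$ of $\Lambda$. By Lemma 3 we may regard $\mathcal T$ as a twisting on $\overline Y_T$.

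For fixed $\underline\lambda$, the trivializations $s^{(\underline\lambda,0,\dots,0)}$ form a trivialization over $X^I\times\mathrm{Ran}$. By Lemma 1 it is pulled back from $X^I$. Evaluating at $A'=\{x_i\}$ gives
$$s^{(\underline\lambda,0,\dots,0)}=\mathrm{pr}^*s^{\underline\lambda}.\tag{1}$$

Let $M=(\coprod_{n\ge1}\mathrm{Sym}^nX)^r$, a smooth cancellative commutative semigroup. By the description of $Y_T$ above, $\overline Y_T$ is the sheafified group completion of $M$. In other words, the difference map $M^2\to\overline Y_T$ is the coequalizer, in fppf sheaves, of the two maps
$$M^3\rightrightarrows M^2,\qquad(D^+,D^-,D')\mapsto(D^+,D^-),\quad(D^++D',D^-+D').\tag{2}$$

Each component $V$ of $M^2$ is the quotient of some $X^I$ by a product of symmetric groups. The composite $X^I\to\overline Y_T$ is given by a tuple $\underline\lambda$ with entries $\pm e_j$. Since $s^{\underline\lambda}$ is invariant, it descends over the open set where $X^I\to V$ is étale.

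A rational 1-form on $V$ whose pullback to $X^I$ is regular is itself regular, as one sees by taking the trace. By (T2), the descended trivialization therefore extends over $V$. We obtain a trivialization over $M^2$.

Its two pullbacks under (2) can be compared on the powers of $X$ that cover $M^3$. There each point of $D'$ carries the total label $e_j-e_j=0$. So the two pullbacks agree, by compatibility with diagonals and (1). Hence the trivialization descends to $\overline Y_T$.

Every tuple has the form $\varphi_*\underline\lambda$ for one of the tuples just used, so we recover all the given trivializations. Uniqueness follows from (T2), since $M^2\to\overline Y_T$ is an epimorphism.

(b) By (T1) it suffices to test on a point $(y_1,y_2)$ over an Artinian local scheme, and we may pass to a finite flat local cover. So we may assume that both divisors are combinations of graphs, each supported at the closed points of the corresponding $y_i$. Add these graphs to the marked points, using Lemma 3(b). The resulting point factors through some $i_{\underline\lambda}\times i_{\underline\mu}$. ∎

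## 4. The polar invariant and three constructions

### The invariant

Let $\mathcal T$ be a factorization twisting on $Y_G$, and restrict it to $Y_T$. The isomorphism $c$ trivializes $\mathcal T^{(\lambda,\mu)}-\mathrm{pr}_1^*\mathcal T^\lambda-\mathrm{pr}_2^*\mathcal T^\mu$ off $\Delta$. By (T4) we obtain
$$\beta(\lambda,\mu)=\big(\kappa(\lambda,\mu),\,b(\lambda,\mu)\big)\in k\oplus\mathrm{Pol}.$$
This depends $k$-linearly on $\mathcal T$. Commutativity of $c$ gives $\beta(\mu,\lambda)=\sigma^*\beta(\lambda,\mu)$.

The factorization isomorphism over the locus of distinct points extends to an isomorphism on $X^n$:
$$\mathcal T^{\underline\lambda}\simeq\sum_i\mathrm{pr}_i^*\mathcal T^{\lambda_i}+\sum_{i<j}\mathrm{pr}_{ij}^*\mathcal D_{\beta(\lambda_i,\lambda_j)}.\tag{3}$$
Indeed, by associativity and commutativity it extends wherever at most one pair of points collides. The remaining locus has codimension $\ge2$.

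Take $n=3$ in (3), subtract the pullbacks of $\mathcal T^{(\lambda_1,\lambda_2)}$ and $\mathcal T^{\lambda_3}$, and restrict to $x_1=x_2$. Both sides are trivialized where $x_3\notin\{x_1,x_2\}$, and the trivializations agree by density in $X^3$. This gives
$$\beta(\lambda_1+\lambda_2,\lambda_3)=\beta(\lambda_1,\lambda_3)+\beta(\lambda_2,\lambda_3).$$
So $\beta$ extends to a bilinear map on $\mathfrak t$.

### Determinants

For a representation $V$ of $G$, let $\det_V$ be the relative determinant of cohomology of $V_P$ and $V\otimes\mathcal O$. Its square is a factorization line bundle (squaring removes the Koszul signs). Put $\delta_V=\frac12[\det_V^{\otimes2}]$.

For the standard character of $\mathbb G_m$, the map
$$\mathcal O(x)/\mathcal O\oplus\mathcal O(y)/\mathcal O\to\mathcal O(x+y)/\mathcal O$$
has determinant vanishing to order one on $\Delta$. So $\beta(1,1)=(1,0)$. Decomposing $V$ into weights gives
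$$\beta(\delta_V)(\lambda,\mu)=(\mathrm{tr}_V(\lambda\mu),0).$$
As $V$ runs over the characters of $G$ and the simple factors $\mathfrak g_j$ of $\mathrm{Lie}\,G$, these trace forms span $\mathrm{Sym}^2(\mathfrak t^*)^W$.

We make the next two constructions for a torus $T$. For general $G$ we pull them back from $G^{ab}$. For affine open $U\subset X$, let $Y_{T,U}$ be the Grassmannian of the curve $U$. The spaces $Y^{(n)}_{T,U}$ form an open cover of $Y_T^{(n)}$, so factorization twistings can be glued from the $Y_{T,U}$.

### Linear terms

Let $\eta\in\mathfrak t^*\otimes\omega_X(U)$. By Lemma 4(a) there is a unique $\mathrm{Tr}\,\eta\in Z^1(Y_{T,U})$ whose pullbacks are $\sum_i\mathrm{pr}_i^*\eta(\lambda_i)$. By Lemma 4(b) it is an automorphism of the trivial factorization twisting.

Let $E\in\mathcal E_T$. For each local section $e\in E(U)$ take the trivial factorization twisting on $Y_{T,U}$, and glue these by $\mathrm{Tr}(e-e')$. This defines a $k$-linear functor
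$$L:\mathcal E_G\to\mathrm{Tw}^{\mathrm{fact}}(Y_G),$$
natural in $G$, with $\beta\circ L=0$. The twisting $L(E)^\lambda$ is the $\omega_X$-torsor induced from $E$ by $\lambda$, compatibly with addition in $\lambda$. So $L$ is faithful and injective on isomorphism classes.

### Irregular terms

Let $b\in\mathrm{Irr}_T$. For affine $U$, lift $b$ to an element
$$K\in\mathfrak t^*\otimes\mathfrak t^*\otimes\mathcal O(U^2\smallsetminus\Delta).$$
By averaging, we may take $K$ invariant under the simultaneous exchange of factors.

For disjoint effective divisors $D_1,D_2$, finite flat over $S$, a function on $U^2\smallsetminus\Delta$ has a trace along $D_1\times_SD_2\to S$. This trace is additive in each divisor, by the exact sequence
$$0\to\mathcal O(-D)|_{D'}\to\mathcal O_{D+D'}\to\mathcal O_D\to0.$$
Extending bilinearly, we get a symmetric biadditive function $K(D_1,D_2)$ on $Y^{(2)}_{T,U}$. So $c=dK(D_1,D_2)$ is a factorization structure on the trivial twisting.

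Two lifts differ by a kernel $K_0$ that is regular on $U^2$. The function $q(D)=\frac12K_0(D,D)$ is then defined on all of $Y_{T,U}$, and
$$q(D_1+D_2)-q(D_1)-q(D_2)=K_0(D_1,D_2).$$
Thus $dq$ identifies the two factorization structures. These identifications are additive in $K_0$, so they satisfy the cocycle condition. Gluing gives a factorization twisting with $\beta=(0,b)$.

### Reduction of Theorem 1

**Proposition 5.** *For every $G$:*

1. *Every factorization twisting has $\beta\in\mathrm{Sym}^2(\mathfrak t^*)^W\oplus\mathrm{Irr}_G$.*
2. *Every factorization twisting with $\beta=0$ is isomorphic to some $L(E)$.*
3. *Every automorphism of the trivial factorization twisting is $\mathrm{Tr}\,\eta$ for some $\eta\in\mathfrak z^*\otimes H^0(\omega_X)$.*

*Proof of Theorem 1, assuming Proposition 5.* The proposition gives a fiber sequence
$$\mathcal E_G\xrightarrow{L}\mathrm{Tw}^{\mathrm{fact}}(Y_G)\xrightarrow{\beta}\mathrm{Sym}^2(\mathfrak t^*)^W\oplus\mathrm{Irr}_G .$$
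The constructions above show that $\beta$ is surjective. It remains to find a canonical retraction of $L$.

Let $Z$ be the connected center of $G$, so that $\mathcal E_Z=\mathcal E_G$. Inversion on $Z$ splits the $k$-linear groupoid $\mathrm{Tw}^{\mathrm{fact}}(Y_Z)$ into an even and an odd summand. It acts by $-1$ on $\mathcal E_Z$ and by $+1$ on bilinear forms. By the fiber sequence for $Z$, the functor $L$ identifies $\mathcal E_Z$ with the odd summand.

Define $E(\mathcal T)$ to be the odd part of $\mathcal T|_{Y_Z}$. Then $E\circ L\simeq\mathrm{id}$, so $(\kappa,E,b)$ is an equivalence. ∎

## 5. Proof of Proposition 5

### 5.1. Tori

Part (1) was proved in §4.

For (2), suppose $\beta=0$. Then (3) reads $\mathcal T^{\underline\lambda}\simeq\sum\mathrm{pr}_i^*\mathcal T^{\lambda_i}$. Restricting the case $n=2$ to the diagonal gives isomorphisms $\mathcal T^{\lambda+\mu}\simeq\mathcal T^\lambda+\mathcal T^\mu$. They are commutative, and the case $n=3$ shows that they are associative.

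Such an additive family of $\omega_X$-torsors is the same as a $\mathfrak t^*\otimes\omega_X$-torsor $E$. After subtracting $L(E)$, we may assume that there are trivializations $s^\lambda$ of $\mathcal T^\lambda$ with $s^{\lambda+\mu}=s^\lambda+s^\mu$.

Use (3) to define $s^{\underline\lambda}=\sum\mathrm{pr}_i^*s^{\lambda_i}$. This family is compatible with permutations. It is also compatible with merging two indices. Indeed, this can be checked on the dense open part of that diagonal where no other points collide, and there it is the additivity of $s^\lambda$.

By Lemma 4(a), the family comes from a trivialization $s$ of $\mathcal T$. Its failure to respect $c$ is an element of $Z^1(Y_T^{(2)})$. This element vanishes on configurations of distinct points by construction. So it is zero, by (T2) and Lemma 4(b).

For (3), let $a$ be a factorization automorphism. By density, $a^{\underline\lambda}=\sum\mathrm{pr}_i^*a^{\lambda_i}$. Restricting to the diagonal gives $a^{\lambda+\mu}=a^\lambda+a^\mu$. By Lemma 4(a), $a=\mathrm{Tr}\,\eta$ with $\eta(\lambda)=a^\lambda$.

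### 5.2. Simply connected derived subgroup

Suppose that $H=G_{der}$ is simply connected. Put $Q=G^{ab}$, and let $p:Y_G\to Y_Q$ be the projection. We use the following known geometry.

* For $S\to Y_Q$, the space $S\times_{Y_Q}Y_G$ is isomorphic to $S\times_{\mathrm{Ran}}Y_H$ étale locally on $S$ [TZ, Lemma 3.4]. To see this, represent the point by a loop in $Q$, lift the loop through a splitting of $T\to Q$, and translate by the lift.
* The space $S\times_{\mathrm{Ran}}Y_H$ is a filtered union of closed subschemes, projective and flat over $S$, whose fibers are products of Schubert varieties ([Zhu, Prop. 1.2.4], [DFF, §3.2], [Z2, §5.2]).
* Schubert varieties have $R\Gamma(\mathcal O)=k$ and are paved by Iwahori orbits, which are affine spaces [F]. So they have $H^1_{dR}=0$, and a class in $H^2_{dR}$ is determined by its degrees on the closures of the one-dimensional orbits.
* In $\mathrm{Gr}_{H,x}$ there is one such closure $\ell_{j,x}\simeq\mathbb P^1$ for each simple factor $\mathfrak g_j$. The degree of $\det_{\mathfrak g_i}$ on $\ell_{j,x}$ is nonzero exactly when $i=j$.

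Apply Lemma 2, pass to the limit over the closed subschemes, and use étale descent. We find that pullback of twistings along any base change of $p$ is fully faithful. Its image consists of the twistings whose class vanishes on the fibers over $k$-points.

By factorization, the maps $Y_G^{(n)}\to Y_Q^{(n)}$ are base changes of $p$. So $p^*$ is fully faithful on factorization twistings, and its image has the same description.

Let $\mathcal T\in\mathrm{Tw}^{\mathrm{fact}}(Y_G)$. Let $d_j(x,\lambda)\in k$ be the degree of its class on $t_x^\lambda\ell_{j,x}$, where $t_x$ is a uniformizer at $x$. This curve does not depend on $t_x$, because $T(\widehat{\mathcal O}_x)$ preserves $\ell_{j,x}$.

*Claim: $d_j(x,\lambda)$ is independent of $x$ and $\lambda$.*

Choose an open $U\subset X$ with an étale coordinate $t$. The pairs $(x,y)\in U^2$ with $x=y$ or $t(x)\neq t(y)$ form a connected open set. Over it, translate the family $\ell_{j,x}$, with marked points $\{x,y\}$, by the loop
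$$\left(\frac{t-t(x)}{t-t(y)}\right)^\lambda .$$
This gives a $\mathbb P^1$-bundle mapping to $Y_G$, and the degree of $\mathcal T$ on its fibers is constant. For $x=y$ the degree is $d_j(x,0)$. For $x\ne y$ it is $d_j(x,\lambda)$, by factorization. Such open sets $U$ cover $X$, so the claim follows.

We can therefore choose $a_j\in k$ such that all these degrees vanish for $\mathcal T-\sum a_j\delta_{\mathfrak g_j}$. A fiber of $p$ has the form $\prod_it_{x_i}^{\lambda_i}\mathrm{Gr}_{H,x_i}$. By factorization, the class on this fiber is a sum of classes pulled back from the factors, so it vanishes. Hence
$$\mathcal T\simeq\sum_ja_j\delta_{\mathfrak g_j}+p^*\mathcal T_Q$$
for a factorization twisting $\mathcal T_Q$ on $Y_Q$.

This proves (1). If $\beta(\mathcal T)=0$, restriction to the coroots gives $a_j=0$ for all $j$, and then $\beta(\mathcal T_Q)=0$. So (2) follows from §5.1. Part (3) follows from §5.1 and the full faithfulness of $p^*$.

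### 5.3. Arbitrary groups

Choose a $z$-extension
$$1\to R\to G'\to G\to1,$$
where $R$ is a central torus and $G'_{der}$ is simply connected [MS, Prop. 3.1]. Let $\pi:Y_{G'}\to Y_G$ be the induced map. Proposition 5 is already known for $G'$, $R$, $G'\times R$ and the trivial group. In particular, a factorization twisting on $\mathrm{Ran}$ has a unique factorization trivialization.

**Lemma 6.**

(a) *The map $\pi$ is surjective on points with values in Artinian local schemes.*

(b) *Multiplication and projection $G'\times R\rightrightarrows G'$ give a coequalizer of fppf sheaves*
$$\overline Y_{G'\times R}\rightrightarrows\overline Y_{G'}\to\overline Y_G.$$

*Proof.* (a) Such a point is represented by finitely many loops in $G(\mathcal O(S)(\!(t)\!))$. The ring $\mathcal O(S)(\!(t)\!)$ is local, so $R$-torsors over it are trivial. Hence the loops lift.

(b) We first show that the last map is an epimorphism. Let $y=(A,P,\alpha)\in Y_G(S)$, and work near a closed point $s\in S$. Use $\alpha$ to extend $P$ over $S\times\overline X$, where $\overline X$ is the smooth completion of $X$.

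The map $\mathrm{Bun}_{G'}(\overline X)\to\mathrm{Bun}_G(\overline X)$ is smooth because $H^2(\overline X,\mathcal O)=0$. It is surjective by Tsen's theorem. So étale locally on $S$, the bundle $P$ lifts to a $G'$-bundle $P'$.

The lifts of $\alpha$ to a trivialization of $P'$ form an $R$-torsor. This torsor is trivial on an open set containing the generic point of $\{s\}\times\overline X$. After shrinking $S$, the complement of that open set lies in a relative effective divisor. After a finite flat cover, this divisor is a sum of graphs. We obtain a lift of $y\cup A'$ over the curve $\overline X$, for some finite set $A'$.

Now shrink around a point above $s$. We can arrange that the graphs meeting $\overline X\smallsetminus X$ at that point are disjoint from the others, and that the others lie in $X$. By factorization we may discard the former. The result is a point of $Y_{G'}$ whose image is equivalent to $y$.

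Finally, two points of $Y_{G'}(S)$ with equivalent images have equal images after adding marked points. They then differ by an $R$-bundle trivialized off those points. So they come from a point of $Y_{G'\times R}$. This proves (b). ∎

*Part (1).* The form $\beta(\pi^*\mathcal T)$ is the pullback of $\beta(\mathcal T)$ along $\mathfrak t'\to\mathfrak t$. This map is surjective and $W$-equivariant, and it takes coroots onto coroots. So (1) for $G'$ implies (1) for $G$.

*Part (3).* By Lemma 6(a) and (T1),
$$\pi^*:Z^1(Y_G^{(n)})\to Z^1(Y_{G'}^{(n)})\quad\text{is injective for all }n\geq 1.\tag{4}$$
Let $a$ be a factorization automorphism on $Y_G$. Then $\pi^*a=\mathrm{Tr}\,\eta$ with $\eta\in\mathfrak z'^*\otimes H^0(\omega_X)$. The map $Y_R\to Y_G$ factors through $\mathrm{Ran}$, so $\eta$ vanishes on $\mathrm{Lie}\,R$. Thus $\eta$ comes from $\mathfrak z=\mathfrak z'/\mathrm{Lie}\,R$, and $a=\mathrm{Tr}\,\eta$ by (4).

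*Part (2).* Suppose $\beta(\mathcal T)=0$. Then $\pi^*\mathcal T\simeq L(E')$ for some $E'\in\mathcal E_{G'}$. The restriction of $\pi^*\mathcal T$ to $Y_R$ is pulled back from $\mathrm{Ran}$, so it has a canonical trivialization $s_R$. Hence the image of $E'$ in $\mathcal E_R$ is trivial, and $E'$ comes from some $E\in\mathcal E_G$.

After subtracting $L(E)$, we may assume that $\pi^*\mathcal T$ has a factorization trivialization $s'$. The map $\mathfrak z'^*\to(\mathrm{Lie}\,R)^*$ is surjective. So by changing $s'$ by some $\mathrm{Tr}\,\eta$, we can arrange that $s'|_{Y_R}=s_R$.

The two pullbacks of $s'$ to $Y_{G'\times R}$ differ by a factorization automorphism. By (3) for $G'\times R$, this automorphism is $\mathrm{Tr}\,\xi$ with
$$\xi\in(\mathfrak z'\oplus\mathrm{Lie}\,R)^*\otimes H^0(\omega_X).$$
It vanishes on $Y_{G'}$, where multiplication and projection agree. It vanishes on $Y_R$ by our normalization. So $\xi=0$.

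By Lemmas 3(a) and 6(b), $s'$ descends to a trivialization of $\mathcal T$. This trivialization respects $c$, by (4) with $n=2$. This completes the proof of Proposition 5 and of Theorem 1. ∎

## 6. Proof of Theorem 2

### Part (a)

We have $\mathcal O(n\Delta)/\mathcal O((n-1)\Delta)=\omega_X^{-n}$, and $\sigma$ acts on it by $(-1)^n$. The symbol map
$$H^0(\mathcal O(n\Delta)/\mathcal O)\to H^0(\omega_X^{-n})$$
is surjective in every case:

* If $X$ is affine or $\mathbb P^1$, then $H^1(\omega_X^{-j})=0$ for all $j\geq1$.
* In genus 1, the case $n=1$ is trivial. For $n\ge2$, use the derivative $\wp^{(n-2)}(x-y)$.
* In genus $\geq2$, the target is zero.

Tensoring with $\mathfrak z^*\otimes\mathfrak z^*$ and taking invariants gives the formula for $\mathrm{gr}_n\mathrm{Irr}_G$.

All graded pieces vanish if $\mathfrak z=0$ or if $X$ is proper of genus $\geq2$. Otherwise every even piece is nonzero. In that case $\pi_0\mathrm{Tw}^{\mathrm{fact}}(Y_G)$ is infinite-dimensional, whereas $\pi_0\mathrm{Par}_G$ is finite-dimensional. ∎

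### Part (b)

Let $\mathrm{Tw}^\circ$ be the $k$-linear stack of tame twistings. It comes with maps $\mathrm{Pic}\to\mathrm{Tw}^\circ\to\mathrm{Tw}$. We use the following basic properties from [Z2, §§2.3, 3.4, 4.5]. None of them depends on axiom (B).

* **(Z1)** Both $\mathrm{Tw}^\circ$ and $\mathrm{Tw}$ are stacks for the derived éh-topology, and tame twistings are locally trivial in it. Tame automorphisms are the automorphisms whose associated rank one connection is regular singular on every smooth curve.
* **(Z2)** For smooth $V$, we have $\mathrm{Tw}^\circ(V)\simeq\mathrm{Tw}^\circ(V\times\mathbb A^1)$. A tame twisting on $V$ trivialized off a smooth connected divisor $D$ is $a[\mathcal O(D)]$, with its canonical trivialization, for some $a\in k$.
* **(Z3)** For the proper curve $X$, we have $\mathrm{Tw}^\circ(X)\simeq\mathrm{Tw}(X)$.

By (Z1), the forgetful functor is faithful. Given a tame twisting, call a trivialization of its underlying twisting *tame* if it lifts to a trivialization in $\mathrm{Tw}^\circ$. By (Z1), this can be tested on smooth curves. Regularity of a connection can be tested after a dominant map of curves, so we may also replace a test curve by any curve dominating it.

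*Fullness.* Let $\mathcal T^\circ$ be a factorization tame twisting, and let $s$ be a factorization trivialization of its underlying twisting. It suffices to show that $s$ is tame on each smooth connected curve $C\to Y_G$. The lift of $s$ then respects factorization, by faithfulness.

After shrinking $C$, the marked points are disjoint. By factorization we may assume that there is only one, $x:C\to X$. By the Iwasawa decomposition, after a finite extension of $k(C)$ the generic point of $C$ maps to $n\,t^\lambda$. Here $n$ is a loop in the unipotent radical of a Borel subgroup containing $T$.

The map $u\mapsto\exp(u\log n)\,t^\lambda$ extends from $\mathbb A^1_{k(C)}$ to $\mathbb P^1_{k(C)}$, because the Grassmannian is ind-proper. After shrinking $C$ we obtain
$$f:\mathbb P^1\times C\to Y_G.$$
At $u=1$ this is the given curve. At $u=0$ it factors through $X$, so $s$ is tame there by (Z3).

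By (Z2), $f^*\mathcal T^\circ\simeq\mathrm{pr}_C^*\mathcal S+a[\mathcal O(1)]$ for a tame twisting $\mathcal S$ on $C$. Since the underlying twisting is trivial, $a=0$. By Lemma 2, $f^*s$ is pulled back from $C$. It is tame at $u=0$, so it is tame at $u=1$.

*Essential image.* Applying (Z2) to $\Delta\subset X^2$ shows that a factorization tame twisting has $b=0$.

Conversely, by Proposition 5, a factorization twisting with $b=0$ is isomorphic to a $k$-linear combination of the $\delta_V$ plus some $L(E)$. The $\delta_V$ are tame, because they are multiples of factorization line bundles.

For a character $\chi$ of $G$ and a line bundle $\mathcal L$ on $X$, the norm of $\mathcal L$ along the divisor defined by $\chi(P,\alpha)$ is a factorization line bundle. Its twisting has $\beta=0$ and has $\lambda$-component $\langle\chi,\lambda\rangle[\mathcal L]$. By Proposition 5 it is isomorphic to $L(\chi\otimes[\mathcal L])$. The classes $\chi\otimes[\mathcal L]$ span $\mathfrak z^*\otimes H^1(X,\omega_X)$. So every $L(E)$ lies in the essential image. ∎
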